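\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\square$\par\medskip}

\newcommand{\Name}[1]{\textsc{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathsf{S}^1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PSL}{\mathit{PSL}(2,\R)}
\newcommand{\Diff}{\mathit{Diff}_+(\Sone)}

\begin{document}

\title{Local Nature of \Name{Coset} Models:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of \Name{K\"oster}'s theorem on chiral conformal
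subtheories $\A\subset\B$ with a stress-energy tensor: the inner
dilatations of $\A$ preserve the half-line algebra of $\B$, and the
relative commutants $\A(I)'\cap\B(I)$ are the local algebras of the
maximal \Name{Coset} model. Hypotheses and conclusions are those of the
original theorem.

The new step is an elementary commutator estimate which needs no
stress-energy tensor. It replaces the converse of \Name{Borchers}'
theorem, the geometric analysis of the inner conformal transformations
and the representation theory on which the original proof rests.
\end{abstract}

\section{Introduction}

In local quantum physics a theory $\B$ assigns an algebra of
observables to each region, and a subtheory $\A$ selects a subalgebra
of each. The observables of $\B$ which commute with $\A$ make up a
second subtheory, the maximal \Name{Coset} model $\C_{max}$. In chiral
conformal quantum field theory this construction is a rich source of
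models, among them the discrete series of \Name{Goddard, Kent and
Olive} \cite{GKO}; an operator algebraic treatment is due to \Name{Xu}
\cite{Xu}.

For an operator localised in an interval $I$ of the circle, membership
in $\C_{max}(I)$ is a global condition, as it involves all of $\A$. The
obvious local substitute is membership in $\C_I:=\A(I)'\cap\B(I)$. The
two conditions agree precisely when $\C_I$ grows with $I$, and to decide
whether it does is known as the \emph{isotony problem}. The answer is
immediate if $\A$ is strongly additive, but the \Name{Virasoro} theories
with $c>1$ are not \cite{BS}.

\Name{K\"oster} \cite[theorem 12]{K03} solved the problem for all
subtheories with a stress-energy tensor, in the abstract sense recalled
below.\footnote{Statement numbers for \cite{K02} and \cite{K03} refer to
the arXiv versions.} The hypothesis covers many cases: \Name{Weiner}
\cite{We} showed that every subtheory of a diffeomorphism covariant
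theory has a stress-energy tensor of its own (see also
\cite[section 3.4]{CKLW}). Under other hypotheses, the triviality of
relative commutants was established by \Name{Carpi}
\cite[section 3]{Ca} for extensions of compact type, using the
comparison of local and global intertwiners by \Name{Guido and Longo}
\cite[theorem 2.3]{GL}, and by \Name{Carpi and Conti} \cite{CC} in $3+1$
dimensions. For the theorem of \cite{K03} in its full generality we know
only the original proof, which is also presented in \cite{Kth}.

That proof works with the representation $U^\A$ of the conformal group
inside $\A$ and has two parts. The first shows that the elements of
$\C_{\R_+}$ commute with the dilatations in $U^\A$. The second, which is
much the longer, passes from the dilatations to all of $U^\A$. It
needs a converse of \Name{Borchers}' theorem on half-sided translations
to show that conformal transformations near the identity, acting through
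$U^\A$, keep the observables of $\B$ local. It also needs the decay of
matrix coefficients of $\PSL$.

We show that the second part can be dropped. Suppose that
$c\in\B(\R_+)$ commutes with the inner dilatations, and that $a\in\A$ is
localised around one endpoint of $\R_+$. Contracting $a$ to that
endpoint gives
\[
  \|[a,c]\Omega\|\le 2\,\|c\|\,\|a\Omega\| ,
\]
where $\Omega$ is the vacuum. The left-hand side is unchanged if we
subtract from $a$ an observable of $\A$ localised in $\R_-$. By the
\Name{Reeh-Schlieder} theorem such a subtraction makes the right-hand
side as small as we please. So $c$ commutes with $a$.

Section \ref{sec:net} fixes the setting and carries out the first part.
Here the idea is \Name{K\"oster}'s: cut the dilatation into pieces, and
remove the pieces at the two fixed points by the scaling limit of
\Name{Roberts} \cite{Ro}. We only shorten its execution, and we prove
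all that we use. Section \ref{sec:iso} contains the commutator estimate
and the main theorem. Section \ref{sec:disc} compares the two proofs,
and the appendix records two routine points about the conventions.

\section{Net-endomorphism property}
\label{sec:net}

We identify $\Sone$ with $\R\cup\{\infty\}$, so that the two half
circles become $\R_+=(0,\infty)$ and $\R_-=(-\infty,0)$. Intervals are
open, connected, non-empty and non-dense subsets of $\Sone$. Closures
are taken in $\Sone$, and $I'$ is the interior of the complement of $I$.
The dilatations are $D(t)x=e^tx$.

Throughout, $\B$ is a chiral conformal theory in its vacuum
representation on a separable \Name{Hilbert} space $\Hi$. This means
that $I\mapsto\B(I)$ is an isotonous and local family of
\Name{von Neumann} algebras, covariant under a strongly continuous
unitary representation $U$ of $\PSL$ of positive energy. The
$U$-invariant unit vector $\Omega$ is unique up to a phase and cyclic
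for the theory. We write $\omega=\langle\Omega,\,\cdot\;\Omega\rangle$.
A subtheory $\A\subset\B$ is an isotonous, $U$-covariant family of
\Name{von Neumann} subalgebras $\A(I)\subset\B(I)$. The letter $\A$ also
denotes the \Name{von Neumann} algebra generated by all $\A(I)$.

We use three standard consequences of the axioms \cite{GF,FJ,GL}; their
transfer from $\B$ to $\A$ is recalled in the appendix.
\begin{itemize}
\item \emph{Reeh-Schlieder property.} For every $I$, the vector $\Omega$
  is separating for $\B(I)$, and $\A(I)\Omega$ is dense in
  $\overline{\A\Omega}$.
\item \emph{Additivity.} If an interval $I$ is the union of intervals
  $I_\iota$, then $\B(I)=\bigvee_\iota\B(I_\iota)$ and
  $\A(I)=\bigvee_\iota\A(I_\iota)$.
\item \emph{Haag duality and factoriality.} Together these give
  $\B(\R_+)'\cap\B(\R_-)'=\mathbb{C}\one$.
\end{itemize}

The statement of the main theorem refers to the inner-implementing
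representation $U^\A$ \cite[theorem 5, corollary 7]{K02}. This is the
unique strongly continuous representation of the universal covering
group $\PSL^\sim$ by unitaries of $\A$ such that
$\mathrm{Ad}\,U^\A(\tilde g)=\mathrm{Ad}\,U(g)$ on $\A$ whenever
$\tilde g$ covers $g$. It leaves $\Omega$ fixed. With $\tilde D$ the
one-parameter group covering $D$, we put
\[
  W(t):=U^\A(\tilde D(t)),\qquad \alpha_t:=\mathrm{Ad}\,U(D(t)).
\]
Thus $W(t)\in\A$, $W(t)\Omega=\Omega$, and
$\mathrm{Ad}\,W(t)=\alpha_t$ on $\A$. The following definition and
assumption are those of \cite{K03}.

\begin{defi}
$U^\A$ has the {\bf net-endomorphism property} if
$W(t)\B(\R_+)W(t)^*=\B(\R_+)$ for all $t\in\R$.
\end{defi}

\noindent{\bf Additional Assumption}
{\it The universal covering group $\Diff^\sim$ has a strongly continuous
projective unitary representation $\Upsilon$ on $\Hi$ with two
properties:
\begin{enumerate}
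\item[(a)] If $\varphi\in\Diff$ is localised in $I$, ie trivial on $I'$,
  then $\Upsilon(\tilde\varphi)\in\A(I)$, where $\tilde\varphi$ is the
  lift which is trivial over $I'$.
\item[(b)] $\Upsilon(\tilde D(t))$ equals $W(t)$ up to a phase, for all
  $t\in\R$.
\end{enumerate}}

All diffeomorphisms below belong to the subgroup $G\subset\Diff$ which
fixes $0$ and $\infty$. This subgroup lifts canonically to $\Diff^\sim$,
in agreement with the lifts in (a) and (b) (see the appendix). We
therefore regard $\Upsilon$ as a projective representation of $G$, and
say that a unitary \emph{represents} $\varphi\in G$ if it equals
$\Upsilon(\varphi)$ up to a phase.

We cover the circle by the two intervals
\[
  J_0:=(-2,2),\qquad J_\infty:=\Sone\setminus[-\tfrac12,\tfrac12],
\]
which are exchanged by $x\mapsto1/x$. For $s\ge0$ we set
\[
  \N_s:=\B(e^{-s}J_0)\vee\B(e^{s}J_\infty).
\]
As $s$ grows, the two intervals in this formula shrink to $0$ and
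$\infty$. Hence, by locality,
\begin{equation}\label{eq:shrink}
  \text{if $\overline L\subset\R_+$ or $\overline L\subset\R_-$, then
  $\N_s\subset\B(L)'$ for all large $s$.}
\end{equation}
Our only analytic tool is the following form of \Name{Roberts}' scaling
limit \cite[corollary 2.5]{Ro}.

\begin{lemma}\label{lem:scal}
If $x_s\in\N_s$ is a bounded family, then $x_s-\omega(x_s)\one$ tends
weakly to $0$ as $s\to\infty$.
\end{lemma}

\begin{pf}
By weak compactness it suffices to show that every weak limit point $y$
of this family vanishes. By \eqref{eq:shrink} and additivity, $y$
commutes with $\B(\R_+)$ and $\B(\R_-)$. So $y$ is a scalar, and
$\omega(y)=0$.
\end{pf}

The next proposition is the only place where the \Name{Additional
Assumption} is used. Its assertions are those of
\cite[lemmas 2 and 11]{K03}. We read both off a single formula.

\begin{prop}\label{prop:dil}
Under the \Name{Additional Assumption}, $U^\A$ has the net-endomorphism
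property, and $W(t)\in\A(\R_+)\vee\A(\R_-)$ for all $t\in\R$.
\end{prop}

\begin{pf}
Since $W$ is a one-parameter group, it suffices to treat small $|t|$.

Take a smooth real function $\chi$ with compact support in $J_0$ which
equals $1$ near $0$. Let $f_t\in G$ be the flow of the vector field
$\chi(x)\,x\,\partial_x$, and put $g_t(x):=1/f_{-t}(1/x)$. Then $f_t$ is
localised in $J_0$ and equals $D(t)$ near $0$, while $g_t$ is localised
in $J_\infty$ and equals $D(t)$ near $\infty$. Let $u\in\A(J_0)$ and
$v\in\A(J_\infty)$ be unitaries representing $f_t$ and $g_t$. As
$\Upsilon$ is continuous, for small $|t|$ their phases can be chosen so
that $\|u\Omega-\Omega\|\le\frac14$ and $\|v\Omega-\Omega\|\le\frac14$.
Fix such a $t$ and define
\[
  z_s:=\alpha_{-s}(u)\,\alpha_s(v)\in\N_s,\qquad s\ge0 .
\]
The vacuum is invariant under $U$, so
$\|z_s\Omega-\Omega\|\le\frac12$, and hence $|\omega(z_s)|\ge\frac12$.

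On $\A$ the automorphism $\alpha_s$ is implemented by $W(s)$, which
represents $D(s)$. Therefore $z_s$ represents
\[
  k_s:=\bigl(D(-s)f_tD(s)\bigr)\bigl(D(s)g_tD(-s)\bigr).
\]
This diffeomorphism equals $D(t)$ near $0$ and near $\infty$. So
$D(t)k_s^{-1}$ is trivial near both points, and it is the product of a
diffeomorphism localised in $\R_+$ and one localised in $\R_-$.
Consequently
\begin{equation}\label{eq:fact}
  W(t)=a_+a_-z_s
\end{equation}
with unitaries $a_\pm\in\A(\R_\pm)$ which depend on $s$.

Let $b\in\B(L)$ with $\overline L\subset\R_+$. For large $s$, both $z_s$
and $a_-$ commute with $b$, so \eqref{eq:fact} gives
$W(t)bW(t)^*=a_+ba_+^*\in\B(\R_+)$. By additivity,
$\mathrm{Ad}\,W(t)$ maps $\B(\R_+)$ into itself. The same holds for
$-t$, which proves the net-endomorphism property.

By \eqref{eq:fact} again, $z_sW(t)^*\in\A(\R_+)\vee\A(\R_-)$ for all
$s$. Let $s\to\infty$ along a sequence on which $\omega(z_s)$ converges,
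say to $\lambda$. Lemma \ref{lem:scal} gives
$\lambda W(t)^*\in\A(\R_+)\vee\A(\R_-)$, and $|\lambda|\ge\frac12$.
\end{pf}

\section{Isotony problem}
\label{sec:iso}

We now pass from the dilatations directly to the whole of $\A$. This
step is valid for every subtheory; it uses neither the \Name{Additional
Assumption} nor the net-endomorphism property.

\begin{lemma}\label{lem:comm}
If $c\in\B(\R_+)$ commutes with $W(t)$ for all $t\in\R$, then
$c\in\A'$.
\end{lemma}

\begin{pf}
Let $J$ be $J_0$ or $J_\infty$, and let $a\in\A(J)$. The vector
$c\Omega$ is invariant under $W$, so for every $s\in\R$
\[
  \|ac\Omega\|^2
  =\langle c\Omega,\,W(s)a^*aW(s)^*\,c\Omega\rangle
  =\langle c\Omega,\,\alpha_s(a^*a)\,c\Omega\rangle .
\]
Let $s\to-\infty$ if $J=J_0$, and $s\to+\infty$ if $J=J_\infty$. Then
$\alpha_s(a^*a)\in\N_{|s|}$, and by lemma \ref{lem:scal} it converges
weakly to $\omega(a^*a)\one$. Thus
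$\|ac\Omega\|=\|a\Omega\|\,\|c\Omega\|$, and so
\begin{equation}\label{eq:est}
  \|[a,c]\Omega\|\le2\,\|c\|\,\|a\Omega\|
  \qquad\text{for all }a\in\A(J).
\end{equation}
By the \Name{Reeh-Schlieder} property there are
$a_n\in\A(J\cap\R_-)$ with $a_n\Omega\to a\Omega$. They commute with $c$
by locality. Applying \eqref{eq:est} to $a-a_n$ we find
\[
  \|[a,c]\Omega\|=\|[a-a_n,c]\Omega\|
  \le2\,\|c\|\,\|(a-a_n)\Omega\|\longrightarrow0 .
\]
The set $J\cup\R_+$ is an interval, namely $(-2,\infty)$ or
$\Sone\setminus[-\frac12,0]$. The commutator $[a,c]$ lies in
$\B(J\cup\R_+)$, for which $\Omega$ is separating. Hence $[a,c]=0$.
Finally, $\A=\A(J_0)\vee\A(J_\infty)$ by additivity.
\end{pf}

\begin{theorem}[main theorem]\label{th:main}
Let $\A\subset\B$ be an inclusion of chiral conformal theories which
satisfies the \Name{Additional Assumption}. Then $U^\A$ has the
net-endomorphism property, and for every interval $I$
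\[
  \C_{max}(I):=\{U^\A\}'\cap\B(I)\;=\;\A'\cap\B(I)\;=\;\A(I)'\cap\B(I).
\]
\end{theorem}

\begin{pf}
The net-endomorphism property is part of proposition \ref{prop:dil}.

Let $I=\R_+$. An element of $\A'\cap\B(I)$ clearly lies in the other two
algebras. Conversely, an element of either of these commutes with $W$.
For $\{U^\A\}'\cap\B(I)$ this holds by definition. An element of
$\A(I)'\cap\B(I)$ commutes with $\A(\R_+)$ and, by locality, with
$\A(\R_-)$, hence with $W$ by proposition \ref{prop:dil}. In both cases
lemma \ref{lem:comm} places the element in $\A'$.

The general case follows by covariance. Indeed, $\PSL$ is transitive on
intervals, and $\mathrm{Ad}\,U(g)$ preserves $\A$ as well as the group
$U^\A(\PSL^\sim)\subset\A$, on which it acts as
$\mathrm{Ad}\,U^\A(\tilde g)$.
\end{pf}

Since $\A'\cap\B(I)$ increases with $I$, so do the local relative
commutants. This solves the isotony problem under the \Name{Additional
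Assumption}.

\section{Discussion}
\label{sec:disc}

The proof consists of one scaling limit applied twice, to the remainder
$z_s$ in proposition \ref{prop:dil} and to $a^*a$ in lemma
\ref{lem:comm}. Beyond the defining properties of $U^\A$, it draws only
on the three standard facts listed in section \ref{sec:net}. The
original proof uses these as well.

The main saving comes from lemma \ref{lem:comm}. The corresponding step
in \cite{K03} is the implication from the second to the third statement
of proposition 10 there. It depends on the following results of that
paper, none of which is needed here:
\begin{itemize}
\item the converse of \Name{Borchers}' theorem, which rests on modular
  theory, natural cones and analytic continuation (theorem 3,
  corollary 4);
\item the action on $\B$ of the inner translations and special conformal
  transformations, and then of general elements of $\PSL^\sim$
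  (corollary 5, proposition 6);
\item the invariance under $U^\A$ of vectors fixed by the dilatations,
  proved there by direct integral decomposition and the decay of matrix
  coefficients (lemma 8).
\end{itemize}
The last item could be shortened by \Name{Mautner}'s classical argument.
The first two would remain, since their purpose is to show that
$\mathrm{Ad}\,U^\A(\tilde g)(c)$ is a local operator, so that the
separating property of the vacuum applies. We apply the separating
property to $[a,c]$ instead, which is local from the outset. We never
use positivity of energy for $U^\A$, nor the complementary
representation $U^{\A'}$. A smaller saving is in proposition
\ref{prop:dil}, where a cut-off vector field replaces the construction
of \cite[lemma 13]{K03}.

Lemma \ref{lem:comm} also gives a little more than the theorem needs.
For an arbitrary subtheory it shows that
\[
  \C_{max}(\R_+)=\{W(t):t\in\R\}'\cap\B(\R_+),
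\]
an identity obtained in \cite{K03} only in the presence of the
net-endomorphism property. The isotony problem for a general subtheory
is thereby reduced to the question whether $W$ commutes with
$\A(\R_+)'\cap\B(\R_+)$. We do not answer that question without the
\Name{Additional Assumption}.

\section*{Appendix}

We first recall why the standard facts apply to $\A$. The subspace
$\overline{\A\Omega}$ is invariant under $\A$ and $U$, and the
restrictions to it form a chiral conformal theory in its vacuum
representation. This theory has the \Name{Reeh-Schlieder} property and
is additive. As $\Omega$ is separating for $\A(I)$, restriction is a
normal isomorphism on each $\A(I)$, and so additivity holds on $\Hi$ as
well.

Secondly, we describe the lift of $G$. The group $\Diff^\sim$ consists
of the lifts of elements of $\Diff$ to the line covering $\Sone$. Each
$\varphi\in G$ has exactly one lift which fixes the points over $0$, and
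this choice is a continuous homomorphism $G\to\Diff^\sim$. In particular
it sends $D(t)$ to $\tilde D(t)$. The chosen lift preserves every
segment between consecutive points over $0$, so it fixes all points
lying over fixed points of $\varphi$. If $\varphi\in G$ is localised in
$I$, it is therefore the lift which is trivial over $I'$.

\end{document}
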